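\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title{Extra Syzygies of $k$-gonal Canonical Curves}
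\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $k\geq 9$ and odd genus $g$, the middle linear syzygies of a general $k$-gonal canonical curve all come from its scroll if and only if $g\leq 2k+1$. For large $k$ and $g\gg k$, the last linear syzygies not coming from the scroll occur between the steps $0.535\,g$ and $0.625\,g$. On elliptic K3 surfaces they persist longer.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the linear strand of a general $k$-gonal canonical curve $C\subset\PP^{g-1}$ over $\CC$, where $k\geq 3$ and $g\geq 2k-1$. The curve lies on a rational normal scroll $X$ of degree $f=g-k+1$, and hence
\begin{equation}\label{ineq}
\beta_{p,p+1}(C)\ \geq\ \beta_{p,p+1}(X)=p\binom{f}{p+1}.
\end{equation}
If equality holds for all $p\geq n=\lceil\frac{g-1}{2}\rceil$, then duality and the Hilbert function determine the whole Betti table of $C$. This was the original expectation (see the introduction of \cite{FK}). For odd $g$ it means that
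$$
\mathcal K_{g,k}=\{C\in\mathcal H_{g,k}\ |\ \beta_{n,n+1}(C)>\beta_{n,n+1}(X)\},
$$
a locus of expected codimension one, is a proper subset of the Hurwitz scheme.

The expectation is correct for $k\leq 4$ (see \cite{Sch}), and for $g=2k-1$ by the work of Hirschowitz--Ramanan and Voisin (see \cite{HR}, \cite{V}). Farkas and Kemeny \cite{FK} proved equality in \eqref{ineq} at the last step $p=g-k$, which is Schreyer's conjecture for general $k$-gonal curves. On the other hand, Bopp \cite{Bo} showed that $\mathcal K_{g,5}=\mathcal H_{g,5}$ for odd $g\geq 13$, using the Pfaffian equations of $5$-gonal curves.

Our main theorem settles the question for every $k\geq 9$ and shows that failure is the rule.

\begin{thmA}
Let $C$ be a general $k$-gonal canonical curve of odd genus $g=2n+1\geq 2k-1$, and let $k\geq 9$. Then
$$
\beta_{n,n+1}(C)=\beta_{n,n+1}(X)\quad\Longleftrightarrow\quad g=2k-1\ \text{ or }\ g=2k+1.
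$$
In all other odd genera $\mathcal K_{g,k}=\mathcal H_{g,k}$.
\end{thmA}

The case $g=2k+1$ is part of Theorem \ref{penult}, which computes the penultimate linear Betti number for all $k\geq 3$ and $g\geq 2k+1$.

One then asks how far the failure extends. Let $\tau(g,k)$ be the largest $p$ for which \eqref{ineq} is strict on a general $k$-gonal curve of genus $g$.

\begin{thmB}
\begin{enumerate}[i\upshape{)}]
\item For $k\geq 9$ the number $\tau_k=\liminf_{g\to\infty}\tau(g,k)/g$ is greater than $\frac12$, and
$$\liminf_{k\to\infty}\tau_k\ \geq\ 4-2\sqrt3=0.5358\ldots$$
\item For $k\geq 6$ and every $g\geq 2k-1$ we have $\tau(g,k)\leq\frac58 g$. That is,
$$\beta_{p,p+1}(C)=p\binom{g-k+1}{p+1}\quad\text{for all } p>\tfrac58 g.$$
\end{enumerate}
\end{thmB}

Part ii) is false for curves on elliptic K3 surfaces with large $k$ and $g$, where \eqref{ineq} stays strict up to nearly $\frac23g$ (Proposition \ref{K3}). We do not determine the exact value of $\tau_k$, and we do not obtain a classification as in Theorem A for $k=6,7,8$.

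The new syzygies involve only those linear forms which vanish on several divisors of the pencil. We detect them by computing an Euler characteristic on $\PP^1$ from Schreyer's relative resolution, which is recalled in Section \ref{sec2}. For the upper bounds we specialize to sections of a degenerate K3 surface, described in Section \ref{sec3}. To get below the K3 range, we first project the curve and then let it acquire secant lines which do not lie on this surface. Theorems A and B are proved in Sections \ref{sec4} and \ref{sec5}. The last section treats curves on smooth elliptic K3 surfaces.

\section{Pencils, Scrolls and Extra Syzygies}\label{sec2}

In this section we fix notation and collect the known results that we use.

If $Y\subset\PP(V)$ is nondegenerate and $I_2\subset S^2V$ is its space of quadrics, then $\beta_{p,p+1}(Y)$ is the dimension of
$$
K_{p,1}(Y)=\ker\Big(\textstyle\bigwedge^{p-1}V\otimes I_2\longrightarrow\bigwedge^{p-2}V\otimes S^3V\Big).
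$$
This is also the homology of $\bigwedge^{p+1}V\to\bigwedge^pV\otimes V\to\bigwedge^{p-1}V\otimes S^2V/I_2$. The \emph{quadrics of} a syzygy are its contractions with elements of $\bigwedge^{p-1}V^*$. For a line bundle $L$ we define $K_{p,1}(Y,L)$ by taking $V=H^0(L)$ and $I_2=\ker(S^2V\to H^0(L^2))$. Its dimension is upper semicontinuous in flat families in which $h^0(L)$ and $h^0(L^2)$ are constant.

A rational normal scroll $X$ of degree $f$ has a linear resolution, the Eagon--Northcott complex, with $\beta_{p,p+1}(X)=p\binom f{p+1}$. If $Y\subset X$ and $J=I_Y/I_X$, the long exact sequence of Koszul homology therefore gives
\begin{equation}\label{ex}
\Ex_p(Y):=K_{p,1}(Y)/K_{p,1}(X)\cong\ker\Big(\textstyle\bigwedge^{p-1}V\otimes J_2\longrightarrow\bigwedge^{p-2}V\otimes J_3\Big).
\end{equation}

\begin{definition}
We call $\Ex_p(Y)$ the space of \emph{extra syzygies} in step $p$.
\end{definition}

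Contraction with $V^*$ preserves cycles. So $\Ex_p(Y)=0$ implies $\Ex_{p+1}(Y)=0$ for $p\geq 1$.

Now let $C$ be a canonical curve with a complete base point free $g^1_k$. Its scroll is the image of a bundle $\pi:\PP(\cE)\to\PP^1$, where $\cE$ has rank $k-1$ and degree $f=g-k+1$. For a general $k$-gonal curve $\cE$ is balanced, i.e., the degrees of its summands differ by at most one (see \cite{Ba} and \cite[Remark 2.5]{BH}).

\begin{theorem}[{\cite[Corollary 4.4]{Sch}, \cite[Proposition 2.9]{BH}}]\label{rel}
The curve $C\subset\PP(\cE)$ has a resolution
$$
0\to\pi^*N_{k-2}(-k)\to\pi^*N_{k-3}(-k+2)\to\dots\to\pi^*N_1(-2)\to\OO_{\PP(\cE)}\to\OO_C\to0
$$
which restricts on each fibre to the minimal free resolution of the corresponding divisor. For $1\leq i\leq k-3$ the bundle $N_i$ on $\PP^1$ has rank $\frac{i(k-2-i)}{k-1}\binom k{i+1}$ and slope $\frac{(i+1)(g-k-1)}k$.
\end{theorem}

\begin{remark}\label{Ni}
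Put $\cJ_d=\pi_*\mathscr I_{C/\PP(\cE)}(d)$, so that $H^0(\cJ_d)=J_d$. Computing the fibrewise syzygies by the Koszul complex, we see that
$$
\ker\Big(\textstyle\bigwedge^{i-1}\cE\otimes\cJ_2\longrightarrow\bigwedge^{i-2}\cE\otimes\cJ_3\Big)
$$
is $N_i$ for $1\leq i\leq k-3$ and is zero for $i\geq k-2$.
\end{remark}

\section{A Degenerate K3 Surface}\label{sec3}

In this section we reduce upper bounds for $\beta_{p,p+1}(C)$ to statements about polynomials.

\begin{notation}
Let $t$ be a primitive $k$-th root of unity. An \emph{orbit} is a set $\{t^iu\}_{i\in\ZZ/k}$ with $u\in\CC^*$. Let $U_d$ be the space of polynomials of degree $\leq d$ in one variable. For $V=U_{g_0}$, the evaluations $[z]\in\PP(V)$ trace out a rational normal curve. We denote by $T\subset\PP^{g_0}$ the surface swept out by the chords joining $[z]$ and $[tz]$.
\end{notation}

The surface $T$ is a deformation of the tangent developable studied in \cite{AFPRW}. The idea of obtaining special pencils on degenerate K3 surfaces from roots of unity is due to Eisenbud and Schreyer \cite{ES}.

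We view quadrics as symmetric polynomials $Q(y,y')$. Then $Q$ contains $T$ if and only if $Q(z,z)=Q(z,tz)=0$. The following lemma is a form of Hermite reciprocity (compare \cite{AFPRW}).

\begin{lemma}\label{poly}
Let $1\leq q\leq g_0$ and $e=g_0-q$. Then $K_{q,1}(T)$ is isomorphic to the space of polynomials
$$
\eta(y,y';x)=\psi(x,y';y)-\psi(x,y;y'),\qquad x=(x_1,\dots,x_{q-1}),
$$
which satisfy $\eta(z,tz;x)=0$. Here $\psi(x_1,\dots,x_q;y)$ is symmetric in the $x_l$ and has degree $\leq e$ in each variable. The quadrics of the syzygy are spanned by the polynomials $\Delta(x,y,y')\,\eta(y,y';x)$ for $x\in\CC^{q-1}$, where $\Delta$ is the Vandermonde product.
\end{lemma}

\begin{proof}
An element of $\bigwedge^qV\otimes V$ is a polynomial $F(x_1,\dots,x_q;y)$ which is alternating in the $x_l$. Its image in $\bigwedge^{q-1}V\otimes S^2V$ is $F(x,y;y')+F(x,y';y)$. This vanishes for $y=y'$ exactly if $F=\Delta(x_1,\dots,x_q,y)\,\psi$ with $\psi$ as above, and then it equals $-\Delta(x,y,y')\,\eta(y,y';x)$.
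\end{proof}

\begin{proposition}\label{reduce}
Let $0\leq c<p\leq g-k$, and put $q=p-c$ and $g_0=g-c$. If $c>0$, assume that $k\geq5$ and $2c\leq g_0$, and choose $u_1,\dots,u_c\in\CC^*$ in different orbits. Suppose that
\begin{equation}\label{hyp}
\dim\big\{\eta\in K_{q,1}(T)\ \big|\ \eta(u_i,t^3u_i;x)=0\text{ for all }i\big\}\ \leq\ q\binom{f-c}{q+1}.
\end{equation}
Then $\Ex_p(C)=0$ for a general $k$-gonal curve $C$ of genus $g$.
\end{proposition}

\begin{proof}
\emph{Step 1: a hyperplane section.} Choose $h\in V$ with $g_0$ simple roots, namely the $u_i$, the $t^3u_i$ and further general points. Let $C_0$ be the nodal curve of genus $g_0$ obtained from $\PP^1$ by gluing $u$ to $u/t$ for each root $u$. For $v\in V$ the form
$$
\Big(\frac{v(z)}{h(z)}-\frac{v(tz)}{h(tz)}\Big)\frac{dz}z
$$
is a section of $\omega_{C_0}$. If it is zero, then $v/h$ is invariant under $t$. Since the roots of $h$ contain no full orbit, $v/h$ is then constant. Hence $V/\langle h\rangle\cong H^0(\omega_{C_0})$. The canonical map sends $z$ to a point on the chord from $[z]$ to $[tz]$, and this point tends to $[u]$ as $z$ tends to a root $u$.

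A quadric $Q$ vanishes on $C_0$ if
$$
\frac{Q(z,z)}{h(z)^2}-\frac{2\,Q(z,tz)}{h(z)h(tz)}+\frac{Q(tz,tz)}{h(tz)^2}=0.
$$
Looking at the double poles, we see that $h(z)$ divides $Q(z,z)$. After changing $Q$ by an element of $h\cdot V$ we have $Q(z,z)=0$, and hence $Q(z,tz)=0$. So every quadric of $C_0$ lifts to $T$. As $h$ is a nonzerodivisor on the coordinate ring of $T$, restriction gives $K_{q,1}(T)\cong K_{q,1}(C_0,\omega_{C_0})$.

Choose smooth points $z_i\in C_0$ close to $u_i$. By \eqref{hyp} and semicontinuity, the syzygies of $C_0$ whose quadrics contain all the secant lines $\langle z_i,t^3z_i\rangle$ form a space of dimension $\leq q\binom{f-c}{q+1}$.

\emph{Step 2: smoothing.} Glue $z_i$ to $t^3z_i$ for all $i$. The resulting nodal curve has genus $g$, and $s=z^k$ defines a map of degree $k$ from it to $\PP^1$. Near each node this cover has the equation $w^2=(s-s_0)^2$. We deform the equation to $w^2=(s-s_0)^2-\varepsilon$ at the nodes of $C_0$ and to $w^2=(s-s_0)^2-\varepsilon^2$ at the $c$ new nodes, and keep the cover constant elsewhere. After resolving the $c$ double points of the total space, we have a family over a disc whose general fibre $C_\varepsilon$ is a smooth cover of degree $k$ and genus $g$. The special fibre is $Y=C_0\cup R_1\cup\dots\cup R_c$, where $R_i$ is a $(-2)$-curve meeting $C_0$ in $z_i$ and $t^3z_i$.

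Let $\sigma_i$ be a section through a general point of $R_i$, and twist the relative dualizing sheaf to obtain $\cL=\omega(-\sum R_i-\sum\sigma_i)$. Then $\cL|_{C_0}=\omega_{C_0}$ and $\deg\cL|_{R_i}=1$. Thus $H^0(Y,\cL)=H^0(\omega_{C_0})$ and $H^1(Y,\cL^2)=0$, and $R_i$ is mapped to the line $\langle z_i,t^3z_i\rangle$. Since $h^0(C_\varepsilon,\cL)\geq g-c$, both $h^0(\cL)$ and $h^0(\cL^2)$ are constant near the special fibre. Semicontinuity, first in $\varepsilon$ and then in the divisor, gives
\begin{equation}\label{proj}
\dim K_{q,1}(C_\varepsilon,\omega(-Z))\leq q\binom{f-c}{q+1}
\end{equation}
for small $\varepsilon\neq0$ and a general effective divisor $Z$ of degree $c$.

\emph{Step 3: projection.} We use projection of syzygies, as in \cite{Eh} and \cite{Ap}. Let $A$ be the line bundle of the pencil on $C_\varepsilon$, and let $X$ be its scroll, of degree $f'=h^0(\omega\otimes A^{-1})\geq f$. The pencil and $H^0(\omega\otimes A^{-1}(-Z))$ define a scroll of degree $f'-c$. It contributes $q\binom{f'-c}{q+1}$ independent syzygies to the space in \eqref{proj}. Since $q+1\leq f-c$, we conclude that $f'=f$ and that all syzygies in that space have their quadrics in $I_X$.

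Regard $\gamma\in K_{p,1}(C_\varepsilon,\omega)$ as a multilinear form on $H^0(\omega)^*$. For a point $z$ of the curve, the cycle condition gives
$$2\gamma(\dots,z;z,v)=-\gamma(\dots,v;z,z)=0.$$
So the quadrics of the contraction of $\gamma$ with $z$ are singular at $z$, and this contraction lies in $K_{p-1,1}(C_\varepsilon,\omega(-z))$. If some quadric of $\gamma$ is not in $I_X$, then the same holds for the contraction of $\gamma$ with $c$ general points, because the curve is nondegenerate. We have just excluded this. Hence $\beta_{p,p+1}(C_\varepsilon)=p\binom f{p+1}$. The space of smooth covers of degree $k$ and genus $g$ is irreducible, so the claim follows by semicontinuity.
\end{proof}

\section{Proof of the Main Theorem}\label{sec4}

We first construct extra syzygies. The construction was suggested by the decomposable elements in \cite[Section 3]{Bo}, which are built from a power of a single section of the pencil. Put
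$$
b_\ell=k\binom{k-2}{\ell-1}-\binom k\ell .
$$
Then $b_\ell$ is the rank of $N_{\ell-1}$ for $2\leq\ell\leq k-2$, while $b_1=b_{k-1}=0$ and $b_0=b_k=-1$.

\begin{theorem}\label{lower}
Let $C$ be a canonical curve with a complete base point free $g^1_k$. Let $j\geq0$ be such that $\cE(-j)$ is globally generated, and put $f_j=\deg\cE(-j)$. Then
$$
\dim\Ex_p(C)\ \geq\ \chi:=\sum_{\ell=2}^{k-2}b_\ell\binom{f_j}{p+1-\ell}\Big(\frac{\ell\,(g-1-jk)}k+2j-p\Big).
$$
\end{theorem}

\begin{proof}
Put $V=H^0(\cE)$ and $V'=H^0(\cE(-j))$, and consider the bundle
$$
\cT=\ker\Big(\textstyle\bigwedge^{p-1}V'\otimes\cJ_2\longrightarrow\bigwedge^{p-2}V'\otimes\cJ_3(-j)\Big)
$$
on $\PP^1$. A nonzero section of $\OO_{\PP^1}(j)$ gives inclusions $V'\subset V$ and $\cJ_3(-j)\subset\cJ_3$, compatible with the Koszul differential. By \eqref{ex} we get $H^0(\cT)\subset\Ex_p(C)$.

The evaluation sequence
$$
0\to\OO(-1)^{f_j}\to V'\otimes\OO\to\cE(-j)\to0
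$$
splits locally, and its kernel acts by zero on $\cJ_2$. By Remark \ref{Ni}, the induced filtration of $\cT$ has the quotients
$$
\textstyle\bigwedge^{p-i}\big(\OO(-1)^{f_j}\big)\otimes N_i(-(i-1)j),\qquad 1\leq i\leq k-3.
$$
By Theorem \ref{rel}, the Euler characteristic of the $i$-th quotient is the term $\ell=i+1$ of the sum. Hence $h^0(\cT)\geq\chi(\cT)=\chi$.
\end{proof}

In the middle of the resolution, $\chi$ vanishes for $j=0$. The point is that it can become positive for $j>0$.

\begin{proposition}\label{middle}
If $k\geq9$ and $g=2n+1\geq2k+3$, then $\Ex_n(C)\neq0$ for a general $k$-gonal curve $C$.
\end{proposition}

\begin{proof}
Write $g=2k+2m-1$ with $m\geq2$. We apply Theorem \ref{lower} with $j=1$ and $p=n=k+m-1$. Then $f_1=2m+1$, and $\cE(-1)$ is globally generated because $\cE$ is balanced.

By Vandermonde's identity, the sum defining $\chi$, when extended over $0\leq\ell\leq k$, equals
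\begin{multline*}
(p+m-1)\Big[(k-2)\binom{p+m-1}{p-1}-\binom{p+m}{p-1}\Big]\\
-(p-2)\Big[k\binom{p+m}p-\binom{p+m+2}{p+1}\Big].
\end{multline*}
Simplifying, and removing the terms $\ell=0$ and $\ell=k$, we obtain
$$
\chi=\frac{D}{(p+m)(p+1)}\binom{p+m}m+\Big[(m+1)\binom{2m+1}{m+1}-(p-2)\binom{2m+1}{p+1}\Big],
$$
where
$$
D=(k-10)m^2+(k^2-8k+4)m-k(k-1).
$$
The last bracket is positive, since $i\binom{2m+1}i=(2m+1)\binom{2m}{i-1}$ is largest for $i=m+1$.

Let $k\geq10$. Then $D$ increases with $m$ and equals $3k^2-15k-144>0$ for $m=4$. So $\chi>0$ for $m\geq4$. For $m=2$ and $m=3$ the formula gives
$$
\chi=\tfrac12(k-4)(k-7)\qquad\text{and}\qquad\chi=\tfrac13(k+4)(k^2-7k-39)+140,
$$
respectively, and both numbers are positive.

For $k=9$ we have $(b_2,\dots,b_7)=(27,105,189,189,105,27)$. Adding the six terms gives
$$
\chi=\frac{3(m-1)(m^4+212m^3+347m^2+892m+156)}{(m+3)(m+4)(m+5)(m+6)(m+7)}\binom{2m+1}{m-1}>0.\qedhere
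$$
\end{proof}

\begin{remark}
The count also succeeds in some cases with $k=8$. For $g=19$, $p=9$ and $j=1$, the bundle $\cT$ is an extension of $N_5(-8)^{\oplus5}$ by $N_4(-8)$, and $\chi=50-48=2$. So $\mathcal K_{19,8}=\mathcal H_{19,8}$.
\end{remark}

Next we prove the vanishing statement.

\begin{theorem}\label{penult}
Let $C$ be a general $k$-gonal curve of genus $g\geq2k+1$, where $k\geq3$. Then $\Ex_{g-k-1}(C)=0$, that is,
$$\beta_{g-k-1,g-k}(C)=(g-k-1)(g-k+1).$$
\end{theorem}

\begin{proof}
Put $p=g-k-1$, $d=p-1$ and $e=k+1$. The assumption on $g$ says that $d\geq e-2$. By Proposition \ref{reduce} with $c=0$ it suffices to show that $\dim K_{p,1}(T)\leq(d+1)(d+3)$. We adapt the Koszul module argument of \cite{AFPRW} to a section whose zero locus is not empty.

Let $\mathbb G$ be the Grassmannian of $2$-dimensional subspaces of $U_e$. It has dimension $2k$. Let $\cQ$ be the dual of the tautological subbundle, and let $\OO(1)=\det\cQ$. The map
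$$
w:\textstyle\bigwedge^2U_e\to K^*:=zU_{2e-2},\qquad w(a,b)=a(z)b(tz)-a(tz)b(z),
$$
defines a section of $K^*\otimes\OO(1)$. Twisting its Koszul complex gives a complex $\mathscr K$ with
$$
\mathscr K^{-i}=\textstyle\bigwedge^iK\otimes S^d\cQ(1-i),\qquad0\leq i\leq2e-1.
$$
Before the condition $\eta(z,tz;x)=0$ is imposed, the polynomials $\eta$ of Lemma \ref{poly} form the irreducible summand $S_{(d+1,1)}U_e$ of $\bigwedge^2U_e\otimes S^dU_e$. The condition says that $\eta$ is killed by $w\otimes\mathrm{id}$. By the Borel--Weil theorem we therefore have
$$
K_{p,1}(T)^*=\operatorname{coker}\big(H^0(\mathscr K^{-1})\to H^0(\mathscr K^0)\big).
$$
By Bott's theorem, $S^d\cQ(1-i)$ can have cohomology only in the degrees $0$, $e-1$ and $2e-2$. It has none for $i=e$, and it has none in degree $2e-2$ for $i\leq d+e+1$. As $d\geq e-2$, we get $H^{i-1}(\mathscr K^{-i})=0$ for all $i\geq2$. So the cokernel survives in the hypercohomology spectral sequence, and
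\begin{equation}\label{hyper}
\dim K_{p,1}(T)\leq\dim\mathbb H^0(\mathscr K).
\end{equation}

We now describe the zero scheme $B$ of the section. We have $w(a,b)=0$ if and only if $b/a$ is a rational function of $z^k$. Since $e<2k$, the points of $B$ are the subspaces $\langle P,z^kP\rangle$ with $0\neq P\in U_1$. They form a curve $\PP^1$ on which $\cQ=\OO_{\PP^1}(1)^2$. At such a point the derivative of $w$ in the direction $(a,b)\in U_e^2$ is $w(P,b-z^ka)$. Its image is thus the image of
$$
U_{2k+1}\otimes\OO_{\PP^1}(1)\longrightarrow zU_{2k}\otimes\OO_{\PP^1}(2),\qquad R\longmapsto w(P,R).
$$
If $R/P$ is a function of $z^k$, it can have no finite pole, as $\deg P\leq1$. So the kernel at every point is $P\cdot\langle1,z^k,z^{2k}\rangle$, and the map has constant rank $2k-1$. It follows that $B\cong\PP^1$ is smooth. The cokernel $\cN$ is a bundle of rank $2$ and degree $2(2k+1)-(2k+2)=2k$.

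For $F\in zU_{2k}$ put
$$
\operatorname{tr}_P(F)=\sum_{i\in\ZZ/k}F(t^iz)\prod_{l\neq i,i+1}P(t^lz).
$$
This polynomial is invariant under $t$, is divisible by $z$, and has degree $\leq3k-1$. So it lies in $\langle z^k,z^{2k}\rangle$. It has degree $k-2$ in $P$, and for $F=w(P,R)$ the sum telescopes to zero. We obtain a map $\cN\to\OO_{\PP^1}(k)^2$ which is surjective at $P=1$. The ranks and degrees agree, so it is an isomorphism.

As $B$ is smooth, the homology sheaves of the Koszul complex are the exterior powers of $\cN^*$. Hence $\mathscr K$ has the cohomology sheaf $\bigwedge^i\cN^*\otimes\OO_{\PP^1}(d+2)^{d+1}$ in degree $-i$, and
$$
\dim\mathbb H^0(\mathscr K)\leq(d+1)\Big(h^0\big(\OO_{\PP^1}(d+2)\big)+2h^1\big(\OO_{\PP^1}(d+2-k)\big)\Big)=(d+1)(d+3).
$$
Together with \eqref{hyper} this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $g=2k-1$ we have $n=g-k$, and equality is known (see \cite{HR}, \cite{V}, \cite{FK}). For $g=2k+1$ we have $n=g-k-1$, and Theorem \ref{penult} applies. For $g\geq2k+3$ the inequality is strict for the general curve by Proposition \ref{middle}. By semicontinuity it is then strict on all of $\mathcal H_{g,k}$.
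\end{proof}

\section{The Range of Extra Syzygies}\label{sec5}

For the lower bound in Theorem B we let $j$ grow with the genus.

\begin{proof}[Proof of Theorem B i)]
Fix $k$, $\lambda\in(0,1)$ and $\theta>0$, and put $N=f_j+k=g+1-j(k-1)$. As $g\to\infty$, choose $j$ and $p$ with $j/N\to\theta$ and $p/N\to\lambda$. Then $\cE(-j)$ is globally generated for large $g$, and
$$\frac pg\longrightarrow\frac\lambda{1+(k-1)\theta}.$$
The quotient $\binom{f_j}{p+1-\ell}/\binom N{p+1}$ tends to $\lambda^\ell(1-\lambda)^{k-\ell}$. By the binomial theorem, the mean of $\ell/k$ with respect to the positive weights $b_\ell\lambda^\ell(1-\lambda)^{k-\ell}$, $2\leq\ell\leq k-2$, is $\lambda+\varphi_k(\lambda)$, where
\begin{equation}\label{phi}
\varphi_k(\lambda)=\frac{\lambda(1-\lambda)\big(1-2\lambda+\lambda^{k-1}-(1-\lambda)^{k-1}\big)}{k\lambda(1-\lambda)-1+\lambda^k+(1-\lambda)^k}.
\end{equation}
Since $g-1-jk=N-2-j$, Theorem \ref{lower} gives $\Ex_p(C)\neq0$ for large $g$ provided that
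\begin{equation}\label{crit}
(1-\theta)\varphi_k(\lambda)+\theta(2-\lambda)>0.
\end{equation}
The limit of $p/g$ is $\frac12$ along the line $\lambda=\frac12(1+(k-1)\theta)$. On this line the left side of \eqref{crit} vanishes at $\theta=0$, and its derivative there is
$$
\frac{k-1}2\,\varphi_k'(\tfrac12)+\frac32=\frac{k-10+(k^2-2k+4)\,2^{3-k}}{2\,(k-4+2^{3-k})}.
$$
This is positive for $k\geq9$. Taking $\theta$ small and then increasing $\lambda$ slightly, we get $\tau_k>\frac12$.

Now put $\theta=\vartheta/k$ and let $k\to\infty$. Since $k\varphi_k(\lambda)\to1-2\lambda$, the inequality \eqref{crit} holds for large $k$ if $\lambda<\frac{1+2\vartheta}{2+\vartheta}$. Thus
$$
\liminf_{k\to\infty}\tau_k\geq\frac{1+2\vartheta}{(2+\vartheta)(1+\vartheta)}\qquad\text{for }0<\vartheta<1.
$$
For $\vartheta=\frac12(\sqrt3-1)$ the right side is $4-2\sqrt3$.
\end{proof}

For the upper bound we will show that the polynomials $\eta(z,t^az;x)$ have more zeros than their degree allows. We only need the following properties of them.

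\begin{definition}
A \emph{cocycle with $d$ parameters} is a family of polynomials $\eta_a(z;x_1,\dots,x_d)$, $a\in\ZZ/k$, symmetric in the $x_l$, with the following properties. Write $\eta(z,t^az;x)=\eta_a(z;x)$. Then for $y,y',y''$ in a common orbit
$$
\eta(y,y';x)=-\eta(y',y;x),\qquad\eta(y,ty;x)=0,
$$
and, if $d\geq1$ and $x'=(x_2,\dots,x_d)$,
\begin{equation}\label{coc}
\eta(y,y';y'',x')=\eta(y,y'';y',x')+\eta(y'',y';y,x').
\end{equation}
A \emph{fixed zero} of $\eta_a$ is a number $u\in\CC$ such that $z-u$ divides $\eta_a$. Fixed zeros are counted with multiplicity, which is infinite if $\eta_a=0$.
\end{definition}

By Lemma \ref{poly}, every element of $K_{q,1}(T)$ gives a cocycle with $q-1$ parameters. From \eqref{coc} we see:
\begin{equation}\label{div}
\text{if }\eta_b=\eta_{a-b}=0,\text{ then }\textstyle\prod_l(x_l-t^bz)\text{ divides }\eta_a.
\end{equation}
So each parameter gives one zero of $\eta_2$. The next lemma shows that, in the presence of a secant line, two parameters can be traded for four zeros.

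\begin{lemma}\label{trade}
Let $k\geq6$ and let $\eta\neq0$ be a cocycle with $d\geq2$ parameters. Suppose that $\eta(u,t^3u;x)=0$ for some $u\in\CC^*$, and let $\Phi$ be the orbit of $u$. Then there is a cocycle $\eta'\neq0$ with $d-2$ parameters such that
\begin{enumerate}[i\upshape{)}]
\item $\deg_z\eta'_a\leq\deg_z\eta_a$, and $\eta'_a$ keeps the fixed zeros of $\eta_a$ outside $\Phi$, for all $a$;
\item $\eta'_2$ has at least four and $\eta'_3$ has at least two fixed zeros in $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We denote the point $t^iu\in\Phi$ by $i\in\ZZ/k$. Let $\alpha\neq0$ be any cocycle with at least one parameter. Let $\nu(\alpha)$ be the least order of vanishing of any $\alpha_a$ along any of the hyperplanes $x_1=t^iu$. We define
$$
\alpha^i(y,y';x')=\frac{\alpha(y,y';t^i\xi,x')}{(\xi-u)^{\nu(\alpha)}}\bigg|_{\xi=u},\qquad\supp\alpha=\{i\ |\ \alpha^i\neq0\}\neq\emptyset.
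$$
Each $\alpha^i$ is a cocycle with one parameter less. Passing to $\alpha^i$ does not raise degrees in $z$, and it keeps all fixed zeros. Apply \eqref{coc} to $(t^a\xi,t^b\xi,t^i\xi)$, divide by $(\xi-u)^{\nu(\alpha)}$ and set $\xi=u$. This gives
\begin{equation}\label{exch}
\alpha^i(a,b)=\alpha^b(a,i)+\alpha^a(i,b),
\end{equation}
where the remaining parameters are omitted.

Call a pair $(a,b)$ \emph{null} for $\alpha$ if $\alpha(a,b)=0$. The pairs $(a,a)$ and $(a,a\pm1)$ are always null. Call $a$ \emph{universal} if $(a,b)$ is null for all $b$. From \eqref{exch} we get three rules.
\begin{enumerate}[(R1)]
\item If $(a,i)$ and $(i,b)$ are null for $\alpha$, then $(a,b)$ is null for $\alpha^i$.
\item If $a\notin\supp\alpha$ and $(a,i)$ is null for $\alpha$, then $a$ is universal for $\alpha^i$.
\item If $a,b\notin\supp\alpha$, then $(a,b)$ is null for $\alpha^i$.
\end{enumerate}
Call $a$ a \emph{centre} of $\alpha$ if $(a-1,a+1)$ is null. We count it with the multiplicity of $t^{a-1}u$ as a fixed zero of $\alpha_2$. Since $x_1-tz$ divides $\alpha_2$, the cocycle $\alpha^i$ has all centres of $\alpha$ and one additional copy of $i$. A universal point $a$ gives the centres $a\pm1$, and it gives two fixed zeros of $\alpha_3$.

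We look for a cocycle with four centres and with two fixed zeros of its third component. Replacing $(t,u)$ by $(t^{-1},t^3u)$, we may use the symmetry $a\mapsto3-a$.

\emph{Case 1: $\supp\eta$ contains $0$ or $3$.} By symmetry we may assume that $\alpha:=\eta^0\neq0$. By (R1) all pairs in $\{-1,0,1,3\}$ are null for $\alpha$. So $0$ and $2$ are centres of $\alpha$.
\begin{itemize}
\item If $3\in\supp\alpha$, take $\eta'=\alpha^3$. By (R1) the pairs $(0,2)$ and $(1,4)$ are null. Thus $0,1,2,3$ are centres, and the pairs $(0,3)$ and $(1,4)$ give two fixed zeros of $\eta'_3$.
\item If $3\notin\supp\alpha$ and some $i\in\{0,1,2\}$ lies in $\supp\alpha$, take $\eta'=\alpha^i$. By (R2) the point $3$ is universal. The centres include $0,2,i$ and $4$.
\item Otherwise take $\eta'=\alpha^i$, where $i$ is the least element of $\supp\alpha\subset\{4,\dots,k-1\}$. By (R2) the point $i-1$ is universal, and by (R3) the pair $(0,2)$ is null. The centres include $0,1,2$ and $i$.
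\end{itemize}

\emph{Case 2: $0,3\notin\supp\eta$, and $\supp\eta$ does not contain both $1$ and $2$.} If it contains neither, let $i$ be its least element in $\{4,\dots,k-1\}$ and put $\alpha=\eta^i$. Then $i-1$ is universal, and $1,2,i$ are centres by (R3). If it contains exactly one of them, we may assume that this is $1$, and put $\alpha=\eta^1$. Then $0$ and $2$ are universal, and $-1,1,3$ are centres. In both situations we take $\eta'=\alpha^l$ for any $l\in\supp\alpha$, which adds a fourth centre.

\emph{Case 3: $0,3\notin\supp\eta$ and $1,2\in\supp\eta$.} Put
$$H_i=(y-t^iu)(y'-t^iu)\textstyle\prod_l(x_l-t^iu),$$
where the product runs over the parameters that are present. As $0,3\notin\supp\eta$, the cocycle $\eta$ is divisible by all $x_l-u$ and all $x_l-t^3u$. By (R2), the point $0$ is universal for $\eta^1$ and the point $3$ is universal for $\eta^2$. Hence
$$\eta^1=H_0\,\alpha,\qquad\eta^2=H_3\,\beta,$$
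where $\alpha$ and $\beta$ are nonzero. They are cocycles, because $H_i$ is symmetric in all its variables. By symmetry we may assume that $\nu(\alpha)\leq\nu(\beta)$. It suffices to find $i\in\supp\alpha$ such that $\alpha^i$ has two centres, for then $\eta'=H_0\,\alpha^i$ satisfies i) and ii).

If $\supp\alpha\neq\ZZ/k$, choose $i\in\supp\alpha$ with $i+1\notin\supp\alpha$. Then $i+1$ is universal for $\alpha^i$, and we are done. So let $\supp\alpha=\ZZ/k$. By \eqref{exch} we have $\eta^1(2,5)=\eta^2(1,5)$, that is,
$$H_0(2,5)\,\alpha(2,5)=H_3(1,5)\,\beta(1,5).$$
Since $k\geq6$, the polynomial $H_0(2,5)$ does not vanish along $x_1=t^3u$, whereas $H_3(1,5)$ does. So $\alpha(2,5)$ vanishes there to order greater than $\nu(\beta)\geq\nu(\alpha)$, which means that $\alpha^3(2,5)=0$. Now \eqref{exch} gives $\alpha^2(3,5)=\alpha^5(3,2)+\alpha^3(2,5)=0$. Hence $\alpha^2$ has the centres $2$ and $4$.
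\end{proof}

\begin{proof}[Proof of Theorem B ii)]
Since $\Ex_{g-k}(C)=0$ by \cite{FK}, we may assume that $\frac58g<p\leq g-k$. Put $e=g-p$, so that $3p>5e$. We verify \eqref{hyp} for $c=\lfloor e/3\rfloor$ and $q=p-c$. Note that $c<p$ and $2c\leq e+q=g_0$.

Let $\eta\in K_{q,1}(T)$ satisfy $\eta(u_i,t^3u_i;x)=0$ for all $i$. The polynomial $\eta$ is alternating in $y,y'$ and has degree $\leq e$ in each of them. So every $\eta_a$ is divisible by $z$ and has degree $\leq2e-1$ in $z$.

Suppose that the cocycle $(\eta_a)$ is not zero. We apply Lemma \ref{trade} at $u_1,\dots,u_c$ in turn and obtain a cocycle $\eta'\neq0$ with
$$d=q-1-2c\ \geq\ \lfloor5e/3\rfloor-3c$$
parameters. For $e=3c,\ 3c+1,\ 3c+2$ this gives $d\geq2c,\ 2c+1,\ 2c+3$, respectively. In each case
$$
d+4c\geq2e-1,\qquad2d+2c\geq2e-1,\qquad3d\geq2e-1.
$$
Regard $\eta'_a$ as a polynomial in $z$ over the field $\CC(x_1,\dots,x_d)$. If it is not zero, it has at most $2e-2$ nonzero roots. By \eqref{div} and Lemma \ref{trade}, the polynomial $\eta'_2$ has $d+4c$ such roots, so $\eta'_2=0$. Then $\eta'_3$ has $2d+2c$ such roots, so $\eta'_3=0$. For $a=4,\dots,k-1$ in turn, \eqref{div} gives $(a-1)d\geq3d$ such roots, so $\eta'_a=0$. This contradicts $\eta'\neq0$.

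Thus all $\eta_a$ vanish. By Lemma \ref{poly}, the quadrics of the syzygy contain the linear span of every orbit. These spans sweep out the scroll defined by the $2\times2$ minors of the matrix with columns $(z^i,z^{i+k})$, $0\leq i\leq g_0-k$. It has degree $g_0-k+1=f-c$. This proves \eqref{hyp}, and Proposition \ref{reduce} gives $\Ex_p(C)=0$.
\end{proof}

\section{An Example}

In this section we consider curves on elliptic K3 surfaces of Picard rank two. By \cite{FFR}, such surfaces carry $k$-gonal curves which are general from the point of view of Hurwitz--Brill--Noether theory. Comparing the following proposition with Theorem B ii) shows that their Betti tables need not be general.

\begin{proposition}\label{K3}
Let $\epsilon>0$, let $k$ be a sufficiently large prime, and let $g$ be sufficiently large with $k\nmid g$. Let $S$ be a K3 surface with $\operatorname{Pic}(S)=\ZZ L\oplus\ZZ E$, where $L$ is ample and
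$$L^2=2g-2,\qquad L\cdot E=k,\qquad E^2=0.$$
Then every smooth curve $C\in|L|$ is $k$-gonal, and $\Ex_p(C)\neq0$ for $1\leq p\leq(\frac23-\epsilon)g$.
\end{proposition}

\begin{proof}
Such surfaces exist by \cite[Corollary 2.9]{Mo}. Since $(aL+bE)^2=2a(a(g-1)+bk)$ and $k\nmid g$, there are no classes of square $-2$. Every nonzero isotropic class has intersection at least $k$ with $L$ in absolute value. By \cite{SD}, the bundle $L$ is very ample and projectively normal, and $|E|$ defines an elliptic fibration $\pi:S\to\PP^1$ with integral fibres. For $g>(k-1)^2$ the Castelnuovo--Severi inequality shows that $C$ has gonality $k$.

The bundle $\cE_S=\pi_*L$ has rank $k$ and degree $f$, and it defines a scroll containing $S$. The section defining $C$ gives an exact sequence $0\to\OO_{\PP^1}\to\cE_S\to\cE\to0$. The fibres of $S$ are arithmetically Cohen--Macaulay curves in $\PP^{k-1}$, and their hyperplane sections are the divisors of the pencil on $C$. So $S\subset\PP(\cE_S)$ has the same syzygy bundles $N_i$ as $C$. Moreover $S$ and $C$ have the same Betti numbers, as do their scrolls, and hence $\dim\Ex_p(S)=\dim\Ex_p(C)$.

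If $(j+1)k<g-1$, then $L-(j+1)E$ is ample. So $H^1(\cE_S(-j-1))=0$, and $\cE_S(-j)$ is globally generated. The proof of Theorem \ref{lower} now applies to $S$, with $f_j=f-jk$. Put $N=f_j+k=g+1-jk$, and let $g\to\infty$ with $j/N\to\vartheta/k$ and $p/N\to\lambda$. This time $g-1-jk=N-2$, so \eqref{crit} is replaced by
$$
\varphi_k(\lambda)+2\vartheta/k>0,
$$
and $p/g$ tends to $\lambda/(1+\vartheta)$. By \eqref{phi} the inequality holds for large $k$ if $\lambda<\frac12+\vartheta$. Choosing $\vartheta=\frac12$ and $\lambda$ close to $1$ proves the claim.
\end{proof}

\end{document}
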